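\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\bG}{\overline{G}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bV}{\overline{V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\subjclass[2020]{20D06, 20G40, 20E28}
\keywords{finite simple groups; normal coverings; automorphisms; maximal subgroups}

\begin{document}
\title{Weak normal coverings of the finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

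\begin{abstract}
The normal covering number $\gamma(G)$ of a finite simple group $G$ is the smallest number of conjugacy classes of proper subgroups needed to cover $G$. Using $\Aut(G)$-classes instead gives the weak normal covering number $\gamma_w(G)$. We prove a conjecture of Bubboloni, Spiga and Weigel: for each $m$, apart from the groups $\POm_n^+(q)$, only finitely many simple groups satisfy $\gamma_w(G)=m\neq\gamma(G)$. This was previously known for $m=2$. We also show that the orthogonal groups of plus type do have to be excluded.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite non-abelian simple group and let $\delta$ be a set of proper subgroups of $G$, called \emph{components}. We call $\delta$ a \emph{basic set} if each element of $G$ lies in a $G$-conjugate of a component, and a \emph{weak basic set} if each element lies in the image of a component under an automorphism of $G$. The smallest sizes of such sets are the \emph{normal covering number} $\gamma(G)$ and the \emph{weak normal covering number} $\gamma_w(G)$. Clearly $\gamma_w(G)\leq\gamma(G)$. In a weak basic set we may, and always will, take the components to be maximal subgroups.

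Weak coverings arose in the study of Kronecker classes of number fields, where Saxl \cite{Sa} proved that $\gamma_w(G)\geq 2$. The number $\gamma(G)$ is known to grow linearly with $n$ for $\Alt(n)$, by Bubboloni, Praeger and Spiga \cite{BPS} (see \cite{EM} for better constants), and for $\PSL_n(q)$, by Britnell and Mar\'oti \cite{BM}. Bubboloni, Spiga and Weigel \cite{BSW} classified the simple groups with $\gamma_w(G)=2$, and found that all of them have $\gamma(G)=2$ except
\begin{equation}\label{six}
\Alt(9),\quad M_{12},\quad G_2(3),\quad \PSU_6(2),\quad \POm_8^+(2),\quad \POm_8^+(3).
\end{equation}
They conjectured \cite[Conjecture~1.7]{BSW} that the picture is similar for every value of $\gamma_w(G)$. Our main result is that this is so.

\begin{theorem}\label{main}
There is a function $f:\mathbb N\to\mathbb N$ such that, if $G$ is a finite non-abelian simple group with $\gamma_w(G)=m$, then $\gamma(G)=m$, or $|G|\leq f(m)$, or $G\cong\POm_n^+(q)$ for some $n$ and $q$.
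\end{theorem}

The same authors expected the two parameters to differ for infinitely many orthogonal groups of plus type. We confirm this, so the last alternative cannot be removed.

\begin{theorem}\label{plus}
If $q$ is odd and sufficiently large and $G=\POm_8^+(q)$, then $\gamma_w(G)=3<\gamma(G)$.
\end{theorem}

\begin{question}
For which $n\geq5$ are there infinitely many $q$ such that $\gamma_w(\POm_{2n}^+(q))<\gamma(\POm_{2n}^+(q))$?
\end{question}

Theorem~\ref{main} is deduced from the following statement, which treats large and bounded rank separately. We use the classification of the finite simple groups, and we make no attempt to estimate $f$.

\begin{theorem}\label{explicit}
\begin{enumerate}
\item[(i)] There is a constant $c>0$ such that, for all large $d$ and all $q$, we have
$$\gamma_w(G)\geq \frac{cd}{\log d\,\log\log d}$$
when $G$ is $\PSL_d(q)$, $\PSU_d(q)$, $\POm_d^-(q)$, or $\PSp_d(q)$ with $q$ odd.
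\item[(ii)] Let $G$ be a simple group of Lie type over $\mathbb F_q$, not isomorphic to a group $\POm_n^+(q)$. If $q$ is sufficiently large in terms of the rank, then $\gamma_w(G)=\gamma(G)$.
\end{enumerate}
\end{theorem}

We finish the introduction with some notation and an outline of the argument.

\subsection{Groups of Lie type}
Until Section~\ref{proofs} we leave aside the Suzuki and Ree groups. Write $G=(\bG^F)'$, where $\bG$ is a simple adjoint algebraic group in characteristic $p$, with root system $R$ and Weyl group $W$, and $F$ is a Steinberg endomorphism with parameter $q$. The group $\Aut(G)$ is generated by $\bG^F$, the standard $p$-power endomorphism $\varphi$, and the graph automorphisms. We view its elements as bijections of $\bG$ commuting with $F$.

If $S$ is an $F$-stable maximal torus, then $\bG^F=S^FG$, and $F$ acts on the characters of $S$ as $q$ times an isometry $\sigma$ of $R$. The $W$-class of $\sigma$ is the \emph{type} of $S$. A \emph{subsystem} is a closed root subsystem, and $\Phi_m$ is the $m$th cyclotomic polynomial.

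A subgroup of $G$ is \emph{stable} if the union of its $G$-conjugates is invariant under $\Aut(G)$. A weak basic set with stable components is a basic set.

\subsection{Elements and root subsystems}
Let $g=su$ be the Jordan decomposition of $g\in G$. Then $u$ lies in an $F$-stable Borel subgroup of $C_{\bG}(s)^\circ$. Choose an $F$-stable maximal torus $S$ of this Borel subgroup, of type $\sigma$. Let $\Psi$ be the root system of $C_{\bG}(s)^\circ$ and let $\Psi^+$ be the positive system just chosen, so that $\sigma(\Psi^+)=\Psi^+$. We call $(\Psi,\sigma)$ a \emph{datum} of $g$. The subsystem $\Psi$ has a base conjugate to a proper subset of the extended Dynkin diagram \cite[\S2.15]{Hu}.

For a non-zero $\lambda\in\mathbb RR$, let $P_\lambda$ be the parabolic subgroup generated by $S$ and the root subgroups $U_\beta$ with $(\beta,\lambda)\geq0$.

\begin{lemma}\label{datum}
Let $(\Psi,\sigma)$ be a datum of $g$.
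\begin{enumerate}
\item[(i)] If $\sigma$ fixes $\lambda\neq0$, then $g$ lies in an $F$-stable conjugate of $P_\lambda$.
\item[(ii)] If $\Sigma\supseteq\Psi$ is a $\sigma$-stable subsystem, then $g$ lies in the $F$-stable subgroup $\langle S,U_\beta:\beta\in\Sigma\rangle$.
\end{enumerate}
The $G$-class of the subgroup in (i) depends only on the $W$-orbit of $\lambda$, and that of the subgroup in (ii) only on the $W$-class of $(\Sigma,\sigma W(\Sigma))$.
\end{lemma}
\begin{proof}
We have $g\in\langle S,U_\beta:\beta\in\Psi^+\rangle$, which gives (ii). The $W(\Psi)$-orbit of $\lambda$ has a unique $\Psi^+$-dominant member. This member is fixed by $\sigma$, which gives (i). The last assertion follows from the Lang--Steinberg theorem and $\bG^F=S^FG$.
\end{proof}

\subsection{The idea of the proof of Theorem~\ref{main}}
The method of \cite{BPS} is to test a covering against permutations with few cycles and a coprimality condition on their lengths. Transitive subgroups contain almost none of these types, and each intransitive subgroup contains only a small proportion of them. So the covering is forced to have many intransitive components. This argument is insensitive to automorphisms. In Section~\ref{large} we apply it to elements of classical groups with two blocks of coprime dimensions, and obtain Theorem~\ref{explicit}(i). Such elements were used for the linear groups in \cite{BM}, and primitive prime divisors play the role they have in \cite{GPPS}.

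In bounded rank we use test elements to force particular components. We multiply an element $g$ by a generic element of a maximal torus $T$ of its centraliser. A component containing the product must then contain both $g$ and $T$. For $g=1$ this is the correspondence between tori and Weyl group elements used in \cite{FG,GM}. Components of maximal rank are stable. For the other components we show that each can be exchanged for a single parabolic subgroup, or that the forced components are already so numerous that an explicit basic set is no larger.

\section{Tori, maximal subgroups and a result of Larsen and Pink}\label{tools}

In this section, and in Sections~\ref{classical} and~\ref{exceptional}, $G$ is one of
\begin{equation}\label{list}
\begin{gathered}
\PSL_n(q),\ \PSU_n(q)\ (n\geq3),\qquad \PSp_{2n}(q)\ (n\geq3,\ q\text{ odd}),\\
\POm_{2n}^-(q)\ (n\geq4),\quad \POm_8^+(q),\quad E_6(q),\ {}^2E_6(q),\ E_7(q),\ E_8(q).
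\end{gathered}
\end{equation}
The root system $R$ is fixed, $q$ is large, and implied constants depend only on $R$.

\begin{theorem}[{\cite[Theorem~0.5]{LP}}]\label{LP}
There is a representation $\rho$ of $\bG$, defined over $\mathbb Z$ and depending only on $R$, with the following property. Every finite subgroup $M$ of $\bG$ either stabilises a subspace of $\rho$ which is not $\bG$-invariant, or satisfies $(\bG^{F_0})'\leq M\leq\bG^{F_0}$ for some Steinberg endomorphism $F_0$.
\end{theorem}

We add to $\rho$ its twists by graph automorphisms, so that $\Aut(G)$ permutes the stabilisers of subspaces of $\rho$.

Let $M$ be a maximal subgroup of $G$. In the second case of Theorem~\ref{LP}, either $|M|$ is bounded, or the parameter $q_0$ of $F_0$ is large and $q$ is a proper power of $q_0$. In the first case, fix such a subspace and let $H$ be its stabiliser. If $\bigcap_iF^i(H)$ is infinite, we call $M$ \emph{algebraic}, and we fix a maximal proper closed $F$-stable subgroup $\bM$ containing this intersection. The possibilities for $\bM$ are known \cite{LS1,LS2,CST}. None contains $G$, so $M=G\cap\bM$. We say that $M$ has \emph{maximal rank} if it is algebraic and $\bM$ contains a maximal torus.

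\begin{lemma}\label{carry}
Let $\delta$ be a weak basic set, let $g\in G$, and let $T$ be an $F$-stable maximal torus of $C_{\bG}(g)^\circ$. There are $M\in\delta$ and $\alpha\in\Aut(G)$ such that $g\in M^\alpha$ and, if $T\neq1$, the component $M$ is algebraic and $T\leq\bM^\alpha$. If $\delta$ is a basic set, then $\alpha$ may be taken inner.
\end{lemma}
\begin{proof}
We may assume that $T\neq1$. Write $g=su$. The torus $Z(C_{\bG}(s)^\circ)^\circ$ is central in $C_{\bG}(g)^\circ$, so it lies in $T$. Hence $s^N\in T$ for a bounded integer $N$, which we take to be a multiple of $|\bG^F:G|$.

The torus $Z(C_{\bG}(T))^\circ$ centralises $g$ and contains $T$, so it equals $T$. Thus there are boundedly many possibilities for the character lattice $X(T)$, with the Euclidean norm inherited from $R$, and $F$ acts on it as $q$ times an isometry.

Fix a root $\beta$ which is non-trivial on $T$, and a large constant $c$. Let $\mathcal X$ consist of the non-trivial characters of $T$ of the following forms:
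\begin{enumerate}
\item[(a)] the difference of two weights of $\rho$;
\item[(b)] $j\beta$, with $1\leq j\leq c$;
\item[(c)] $q_0\beta-\beta'$, where $\beta'\in R$ and $q$ is a proper power of $q_0$.
\end{enumerate}
There are $O(\log q)$ of these, each of norm $O(\sqrt q)$. The characters trivial on $T^F$ form the lattice $(F-1)X(T)$, whose non-zero vectors have norm $\gg q$. So each $\chi\in\mathcal X$ takes $\gg\sqrt q$ values on $T^F$. For $t_1\in T^F$ put $t=t_1^N\in G$ and $h=(st)^N\in T$. The proportion of $t_1$ for which $\chi(h)=1$ is $O(1/\sqrt q)$. We can therefore choose $t_1$ so that $\chi(h)\neq1$ for all $\chi\in\mathcal X$.

Choose $M\in\delta$ and $\alpha$ with $gt\in M^\alpha$. Then $h\in M^\alpha$, because $h$ is a power of $gt$. By (b), $|M|>c$. If $M^\alpha\leq\bG^{F_0}$, then $x\mapsto x^{q_0}$ permutes the eigenvalues of $h$ on the Lie algebra of $\bG$. So $\beta(h)^{q_0}=\beta'(h)$ for some root $\beta'$. As $q_0$ is large, $q_0\beta-\beta'$ is non-trivial on $T$, and this contradicts (c).

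Hence $M$ lies in its chosen subspace stabiliser $H$. By (a), every $h$-invariant subspace of $\rho$ is $T$-invariant, so $T\leq H^\alpha$. Since $T$ is $F$-stable, $M$ is algebraic and $T\leq\bM^\alpha$. Finally $g=(gt)t^{-1}\in G\cap\bM^\alpha=M^\alpha$.
\end{proof}

In the situation of Lemma~\ref{carry} we say that $M$ \emph{carries} $(g,T)$. For each $g$ we fix such a torus $T_g$, and say that $M$ carries $g$ if it carries $(g,T_g)$. Taking $g=1$ shows that every $F$-stable maximal torus is carried by a component, necessarily of maximal rank.

\begin{lemma}\label{stable}
Suppose that $G\neq\POm_8^+(q)$ and $\alpha\in\Aut(G)$. If $K$ is a closed $F$-stable subgroup containing a maximal torus, with $K^\circ$ reductive, then $K^\alpha$ is $G$-conjugate to $K$. Every component of maximal rank is stable.
\end{lemma}
\begin{proof}
Take an $F$-stable maximal torus $S$ of $K$, of type $\sigma$. The $\bG^F$-class of $K$ is determined by $\sigma$, the roots of $K^\circ$, and the subgroup $N_K(S)/S$ of $W$. These are preserved by $\varphi$. For $\PSL_n(q)$ and $E_6(q)$ they are also preserved by the graph automorphism, which modulo inner automorphisms acts as $-1$ on $R$ and trivially on $W$. Since $\bG^F=S^FG$, the first assertion follows.

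The remaining components of maximal rank are parabolic. An automorphism maps a parabolic subgroup to one with a conjugate Levi factor. The two have the same permutation character, so their conjugates have the same union.
\end{proof}

\section{Components in large rank}\label{large}

In this section we prove Theorem~\ref{explicit}(i). Here $q$ is arbitrary, $d$ is large and the implied constants are absolute. Let $V$ be the natural module, of dimension $d$ over $\mathbb F_Q$, where $Q=p^a$ equals $q^2$ in the unitary case and $q$ otherwise.

Let $\ell$ be a prime with $\sqrt d<\ell<d/8$ and $\ell\nmid d$. There are $\gg d/\log d$ such primes. Write $V=V_1\oplus V_2$, an orthogonal sum if there is a form, and define an element $x$ acting trivially on $V_2$ as follows.
\begin{itemize}
\item In the linear case, $\dim V_1=\ell$, and $x$ acts on $V_1$ irreducibly with order $(Q^\ell-1)/(Q-1)$.
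\item In the unitary case with $d$ even, $\dim V_1=\ell$, and $x$ acts on $V_1$ irreducibly with order $(q^\ell+1)/(q+1)$.
\item Otherwise $V_1$ is the sum of two $x$-invariant totally singular $\ell$-spaces, and $x$ acts on each irreducibly with order $(Q^\ell-1)/(Q-1)$.
\end{itemize}

Put $k=\dim V_2>3d/4$. In the unitary case $k$ is odd and we put $m=2k$; otherwise we put $m=k$. Let $r_\ell$ be the largest divisor of $q^m-1$ coprime to $q^i-1$ for all $i<m$. Then
\begin{equation}\label{rbound}
r_\ell\geq\Phi_m(q)/m\geq q^{\,c_1d/\log\log d}
\end{equation}
for an absolute constant $c_1>0$. Modulo each prime divisor of $r_\ell$, the order of $Q$ is $k$. In particular these primes exceed $k$, and the numbers $r_\ell$ are pairwise coprime.

Let $y$ be an element of order $r_\ell$ acting trivially on $V_1$ and irreducibly on $V_2$, and preserving the form if there is one. The elements $x$ and $y$ have coprime odd orders and determinant $1$. Let $g_\ell$ be the image of $xy$ in $G$.

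For each prime $b\leq d$, the element $(xy)^b$ has pairwise non-isomorphic irreducible constituents, of dimensions $\ell,k$ or $\ell,\ell,k$. Indeed, the orders of $x^b$ and $y^b$ are too large for a constituent to split. The two constituents of dimension $\ell$ are distinct because $\ell$ is odd and, in the unitary case, the order of $x^b$ exceeds $q^\ell+1$.

\begin{lemma}\label{few}
Let $M$ be a maximal subgroup of $G$. There are $O(\log\log d)$ primes $\ell$ for which $g_\ell$ lies in an $\Aut(G)$-conjugate of $M$.
\end{lemma}
\begin{proof}
We go through the classes of Aschbacher's theorem, as described in \cite{KL}. Automorphisms preserve these classes. Suppose first that $g_\ell\in M$.

\emph{Reducible subgroups.} If $M$ stabilises a $j$-space, then $\min\{j,d-j\}$ is $\ell$ or $2\ell$. This number is unchanged by automorphisms, so at most one $\ell$ occurs.

\emph{Imprimitive and tensor product subgroups.} The number $r_\ell$ is coprime to $|\GL_j(Q)|$ for $j\leq d/2$. So $r_\ell$ divides the order of the permutation induced by $g_\ell$ on the summands or tensor factors. But a permutation of at most $d+2$ points has at most one cycle of length greater than $3d/4$. Hence $r_\ell\leq d+2$, contrary to \eqref{rbound}.

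\emph{Field extension subgroups.} If the degree is the prime $b$, then $b\mid d$, and $(xy)^b$ commutes with a field of order $Q^b$. So $b$ divides the dimension $\ell$ of one of its homogeneous components, whereas $\ell\nmid d$.

\emph{Subfield subgroups.} A primitive prime divisor of $p^{ak}-1$ divides $r_\ell$, but does not divide $|\GL_d(Q_0)|$ for any proper subfield $\mathbb F_{Q_0}$ of $\mathbb F_Q$.

\emph{Normalisers of groups of symplectic type.} These have order $d^{O(\log d)}<r_\ell$.

\emph{Stabilisers of forms.} These occur only in the linear case. The fixed space of $x$ has dimension more than $d/2$, so $x$ would be an isometry, with $V_1$ non-degenerate. For a bilinear form this is impossible because $\ell$ is odd. For a hermitian form it is impossible because the order of $x$ exceeds $Q^{\ell/2}+1$.

\emph{Almost simple irreducible subgroups.} By Liebeck's theorem \cite[Theorem~5.2.4]{KL}, either $M\leq\Sym(d+2)$ or $|M|<Q^{3d}$. The first case is excluded as above. In the second, the pairwise coprime numbers $r_\ell$ that occur for the $\Aut(G)$-conjugates of $M$ all divide $|M|$. By \eqref{rbound} there are $O(\log\log d)$ of them.
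\end{proof}

A weak basic set must account for every $g_\ell$, so Theorem~\ref{explicit}(i) follows.

\section{Classical components}\label{classical}

In this section we compare $\gamma$ and $\gamma_w$ for the first four families in \eqref{list}. Let $\delta$ be a weak basic set of minimal size, let $V$ be the natural module, and let $\bV$ be its extension to the algebraic closure. We lift elements and tori to $\bV$ when convenient. We write $P_k$ for the stabiliser of a $k$-space of $V$, totally singular if there is a form.

By \cite{LS1,KL}, an algebraic maximal subgroup $M$ is of one of three kinds.
\begin{itemize}
\item[(R)] $\bM$ is the stabiliser of a subspace of $V$.
\item[(D)] $\bM$ is the stabiliser of a decomposition of $\bV$ into $t\geq2$ summands of equal dimension. In the symplectic and orthogonal cases the summands are non-degenerate and mutually orthogonal, or $t=2$ and both are totally singular. Outside the unitary case, either $F$ fixes each summand, or $t$ is prime and $F$ permutes them cyclically.
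\item[(I)] $\bM^\circ$ is irreducible on $\bV$, and $M$ does not have maximal rank.
\end{itemize}
In the linear, unitary and symplectic groups, kinds (R) and (D) have maximal rank.

\begin{proposition}\label{linear}
If $G=\PSL_n(q)$, then $\gamma(G)=\gamma_w(G)$.
\end{proposition}
\begin{proof}
In $\delta$, replace each component of kind (D) with $F$-stable summands by $P_{n/t}$. The types of maximal tori correspond to the partitions $\mu$ of $n$, and each torus is carried by a component. So for each $\mu$ the new set contains either a subgroup $P_k$, with $k$ a sum of terms of $\mu$, or a subgroup of type $\GL_{n/t}(q^t).t$, with $t$ dividing all the terms of $\mu$.

Given $g\in G$, let $\mu$ list the degrees of the irreducible factors of its characteristic polynomial, with multiplicity. By the rational canonical form, $g$ is conjugate into the corresponding subgroup. So the new set is a basic set.
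\end{proof}

For the unitary groups we need a lemma on cocharacters with two weights. In characteristic zero, their classification is familiar from \cite{Se}.

\begin{lemma}\label{three}
Let $X\leq\SL(\bV)$ be a simple algebraic group acting irreducibly, and let $\bV=V_1\oplus V_2\oplus V_3$ with each $V_i\neq0$. If $X$ contains the $2$-dimensional subtorus of $\SL(\bV)$ acting by scalars on each $V_i$, then $X=\SL(\bV)$.
\end{lemma}
\begin{proof}
Put $n=\dim\bV$ and $d_i=\dim V_i$. Let $\lambda_i$ be the rational cocharacter of $X$ with weight $1-d_i/n$ on $V_i$ and weight $-d_i/n$ on the other summands. A cocharacter acting non-trivially on two tensor factors has at least three weights. So, by Steinberg's tensor product theorem, we may assume that the highest weight $\omega$ of $\bV$ is restricted.

If $\bV$ were self-dual we would have $d_i=n/2$ for all three $i$. So $\bV$ is not self-dual, and $X$ has type $A_m$, $E_6$, or $D_m$ with $m\geq5$ odd. Some simple root is a difference of two weights of $\bV$, and hence so is every root $\beta$. It follows that $\langle\beta,\lambda_1\rangle$ and $\langle\beta,-\lambda_3\rangle$ lie in $\{0,\pm1\}$ and never have opposite signs. For a suitable base, $\lambda_1$ and $-\lambda_3$ are therefore minuscule fundamental coweights, attached to distinct nodes $a$ and $b$.

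The difference $\omega-w_0\omega$ of the highest and lowest weights has coefficient $1$ at both nodes. For a fundamental weight $\omega_j$, all coefficients of $\omega_j-w_0\omega_j$ are positive integers. Hence $\omega=\omega_j$ for some $j$.

In type $E_6$ the coefficients at the minuscule nodes are at least $2$. In type $D_m$ the module is a half-spin module, and only the first node has coefficient $1$. So $X$ has type $A_m$, and the coefficient at node $i$ is $\min\{i,j,m+1-i,m+1-j\}$. If $1<j<m$, then $\{a,b\}=\{1,m\}$, and $(\lambda_1,\lambda_3)$ takes four values on the weights of the $j$th exterior power, instead of three. So $j\in\{1,m\}$ and $X=\SL(\bV)$.
\end{proof}

\begin{proposition}\label{unitary}
If $G=\PSU_n(q)$, then $\gamma(G)=\gamma_w(G)$.
\end{proposition}
\begin{proof}
It suffices to show that, for each unstable $M\in\delta$, the elements carried by $M$ lie in the conjugates of a single $P_k$.

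Let $g=su$, and let $V_1,\dots,V_r$ be the weight spaces of $T_g$ on $\bV$. Then $g$ acts on each $V_i$ as a single Jordan block, and $T_g$ is the identity component of the group of block scalars. If $r=1$, then $g$ lies in a Borel subgroup, and so in a conjugate of every $P_k$. If $r=2$, then both $V_i$ are defined over $\mathbb F_{q^2}$, and one has dimension at least $2$. Its eigenvector lies in the kernel and the image of $u-1$, so it is isotropic. Thus $g$ is conjugate into $P_1$.

A component which is not algebraic carries only elements with $r=1$. If $M$ has kind (I) and $\bM^\circ$ is simple, then $M$ carries only elements with $r\leq2$, by Lemma~\ref{three}. In both cases $P_1$ will do.

In the remaining case $\bM$ is the stabiliser of a tensor decomposition of $\bV$. Either all the factors have the same dimension $m$, or there are two factors, of dimensions $a\neq b$. Let $M$ carry $g$, with $r\geq2$. We may assume that $\langle g,T_g\rangle\leq\bM$.

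Define $\lambda_1,\dots,\lambda_r$ as in Lemma~\ref{three}. Each has two weights, so it acts on only one tensor factor. If $r\geq3$, each $\lambda_i+\lambda_j$ with $i\neq j$ also has two weights, so this factor is always the same. Thus in all cases $\bV=U\otimes U'$, where $U$ is one of the factors and $T_g$ acts trivially on $U'$. As $g$ centralises $T_g$, it preserves this decomposition.

Now $V_i=U_i\otimes U'$, and $g$ is a single Jordan block on $V_i$, which forces $\dim U_i=1$. So $r=\dim U$, and all Jordan blocks of $u$ have size $n/r$. For $1\leq c\leq n/(2r)$, the kernel of $(u-1)^c$ is therefore a totally isotropic $g$-invariant subspace of $V$, of dimension $rc$.

If all factors have dimension $m$, then $P_m$ will do. If there are two factors and $\gcd(a,b)>1$, then $P_{\mathrm{lcm}(a,b)}$ will do. If $\gcd(a,b)=1$, the subgroups of this type form a single $G$-class \cite[Proposition~4.4.10]{KL}, and $M$ is stable.
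\end{proof}

Now let $G$ be $\PSp_{2n}(q)$ or $\POm_{2n}^-(q)$. For $g\in G$, let $V_0\leq V$ be the zero weight space of $T_g$. The other weight spaces on $\bV$ form dual pairs $V_i,V_{-i}$, on each of which $g$ is a single Jordan block. The restriction of $g$ to $V_0$ centralises no non-trivial torus of the isometry group of $V_0$. In particular its eigenvalues are $\pm1$.

\begin{lemma}\label{zero}
\begin{enumerate}
\item[(i)] If $V_0\neq0$, then $g$ is conjugate into $P_1$.
\item[(ii)] If $V_0=0$ and $M$ carries $g$, then $g$ is $G$-conjugate into $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The restriction of $g$ to $V_0$ is not semisimple. If $p$ is odd, it has an eigenvector in the image of $u-1$, and this is singular. If $p=2$, it is a non-trivial unipotent element of $\Omega(V_0)$, so it lies in a Borel subgroup and fixes a singular vector.

(ii) Put $T=T_g$ and $L=C_{\bG}(T)$. Then $L$ is a Levi subgroup with factors of type $A$ and centre $T$. Moreover $s\in T$, and $u$ is regular unipotent in $L$. The regular unipotent elements of $L^F$ form one $L^F$-class.

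The preimage of $T$ in the simply connected cover of $\bG$ is connected. In the symplectic case this is clear. In the orthogonal case it holds as soon as some $\dim V_i$ is odd, and this is so because $V$ has minus type. The Lang--Steinberg theorem now gives $\bG^F=T^FG$. Hence the regular unipotent elements of $L^F$ are conjugate under $L^F\cap G$.

Together with Lemma~\ref{stable}, this shows that every image of the coset $uT$ under $\Aut(G)$ is $G$-conjugate to $uT$. Since $g\in uT\subseteq\bM^\alpha$, some $G$-conjugate of $g$ lies in $G\cap\bM=M$.
\end{proof}

\begin{proposition}\label{minus}
If $G=\POm_{2n}^-(q)$, then $\gamma(G)=\gamma_w(G)$.
\end{proposition}
\begin{proof}
Let $S$ be a maximal torus such that $S^F$ fixes two singular $1$-spaces spanning a plane of plus type, and is irreducible on the orthogonal complement of this plane. Let $M\in\delta$ carry $S$. If $M$ had kind (D), then $F$ would fix the summand containing one of the $1$-spaces, hence all summands. One of them would then contain a subspace of dimension $2n-2>n$, which is absurd. So $M$ is $P_1$ or the stabiliser of a plane of plus type.

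In the latter case, suppose that $M$ carries $g$, with $V_0=0$. Then $T_g$ has two distinct weights on the relevant plane. So $g$ fixes both of its singular $1$-spaces, and is conjugate into $P_1$.

In either case, Lemma~\ref{zero} shows that $(\delta\setminus\{M\})\cup\{P_1\}$ is a basic set.
\end{proof}

\begin{proposition}\label{symplectic}
If $G=\PSp_{2n}(q)$, with $q$ odd, then $\gamma(G)=\gamma_w(G)$.
\end{proposition}
\begin{proof}
\emph{Step 1: $\gamma(G)\leq\lfloor n/2\rfloor+2$.} Write $n=b^en'$, with $b$ prime, $e\geq1$ and $b\nmid n'$. Take the stabilisers of non-degenerate $2k$-spaces for $1\leq k\leq n/2$, the image of $\Sp_{2n/b}(q^b)$, and $P_{2n'}$.

Suppose that $g$ stabilises no proper non-zero non-degenerate subspace of $V$. If $V_0=V$, then $g$ lies in a Borel subgroup. Otherwise $V_0=0$, and $F$ permutes the pairs $\{V_i,V_{-i}\}$ transitively. Let $a$ be their number. Then $g$ lies in a subgroup $\GL_{n/a}(q^a)$ or $\GU_{n/a}(q^a)$ of $\Sp_{2n/a}(q^a)$, and we are done if $b\mid a$. If $b\nmid a$, then $a\mid n'$, and $u$ has $2a$ Jordan blocks of size $n/a\geq2n'/a$. The kernel of $(u-1)^{n'/a}$ is then totally isotropic of dimension $2n'$.

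\emph{Step 2: an element $g$ with $0\neq V_0\neq V$ lies in an $\Aut(G)$-conjugate of a component of maximal rank.} Put $B=V_0^\perp$. Let $g'$ act as $g$ on $V_0$ and trivially on $B$. Let $T'$ be a maximal torus of the symplectic group of $B$ with $T'^F$ irreducible on $B$. Then $T'$ is a maximal torus of $C_{\bG}(g')^\circ$. Its non-zero weight spaces are lines, which $F$ permutes transitively. By Lemma~\ref{carry}, we have $\langle g',T'\rangle\leq\bM$ for some $\Aut(G)$-conjugate $M$ of a component.

Suppose that $M$ has kind (I). The torus $T'$ has a cocharacter $\lambda$ with weights $1,-1,0,\dots,0$. Let $v$ have weight $-1$. Let $Q_M\leq Q_G$ be the unipotent radicals of the parabolic subgroups of $\bM^\circ$ and $\bG$ defined by $\lambda$. By irreducibility and the density of the big cell, the orbit $Q_Mv$ spans $\bV$.

As $p$ is odd, $Q_G/[Q_G,Q_G]$ is identified, through its action on $v$, with the zero weight space of $\lambda$. The image of $Q_M$ in this space is a $\lambda$-invariant closed subgroup, hence a linear subspace, and it spans the space. So $Q_M=Q_G$. The same holds for $-\lambda$, and these two radicals generate $\bG$, a contradiction.

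Suppose that $M$ has kind (D), with $F$ permuting the summands cyclically. Then $g'$ fixes a summand containing a weight line of $T'$, and therefore fixes all the summands. Their intersections with $V_0\otimes\overline{\mathbb F}_q$ are conjugate under $F$, so $g'$ has the same Jordan form on each. Thus $g$ has a repeated Jordan block on $V_0$, with eigenvalue $\pm1$. Since $p$ is odd, it centralises a non-trivial torus of the symplectic group of $V_0$, a contradiction.

If $M$ has kind (D) with $F$-stable summands, then one summand is the sum of $B$ and a subspace of $V_0$, and the others lie in $V_0$. If $M$ has kind (R), then its subspace is $U$ or $U\oplus B$, with $U\leq V_0$ invariant under $g$. In both cases $g\in M$.

\emph{Step 3: conclusion.} By Step~2 and Lemmas~\ref{stable} and~\ref{zero}(ii), the $G$-conjugates of the components cover all elements with $V_0\neq V$. The elements with $V_0=V$ lie in Borel subgroups. So $\delta$ is a basic set if it has a parabolic component. It is also a basic set if all its components have maximal rank. Assume that neither is the case.

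For $1\leq k\leq n/2$, apply the argument of Step~2 with $\dim V_0=2k$ and $g'$ regular unipotent on $V_0$. The only proper non-zero non-degenerate subspaces of $V$ invariant under $\langle g',T'\rangle$ are $V_0$ and $B$, and $\dim B\geq n$. So $\delta$ contains the stabiliser of a non-degenerate $2k$-space or, when $2k=n$, the stabiliser of an orthogonal decomposition of $V$ into two $n$-spaces. An irreducible maximal torus is carried by a further component of maximal rank. With the component not of maximal rank, this gives $|\delta|\geq\lfloor n/2\rfloor+2\geq\gamma(G)$.
\end{proof}

\section{Exceptional components}\label{exceptional}

In this section we treat the last four families in \eqref{list}. We use Carter's names and characteristic polynomials for the classes of Weyl groups \cite{Ca}, and Bourbaki's numbering of the fundamental weights $\omega_i$.

Let $G$ be $E_6(q)$, ${}^2E_6(q)$ or $E_7(q)$. Write the type of a maximal torus as $\sigma=\epsilon w$, with $w\in W$, where $\epsilon=-1$ for ${}^2E_6(q)$ and $\epsilon=1$ otherwise.

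\begin{lemma}\label{four}
Every weak basic set of $E_6(q)$, ${}^2E_6(q)$ or $E_7(q)$ has at least four components of maximal rank.
\end{lemma}
\begin{proof}
We give four tori, no two of which are carried by the same component. Suppose that $M$ carries tori given by $w$ and $w'$, and let $\Sigma$ be the root system of the reductive quotient of $\bM^\circ$. We may assume that $w$ and $w'$ stabilise $\Sigma$ and lie in the same coset of $W(\Sigma)$. So they permute the components of $\Sigma$ in the same way, and agree on $\Sigma^\perp$.

In type $E_6$, take the classes with characteristic polynomials
$$f_1=\Phi_9,\quad f_2=\Phi_3\Phi_{12},\quad f_3=\Phi_1\Phi_2\Phi_8,\quad f_4=\Phi_1\Phi_2\Phi_5.$$
If the pair includes $f_1$ or $f_2$, then the two polynomials are coprime, so $\Sigma$ has rank $6$. It is not $A_5+A_1$, since that would give an eigenvalue $\pm1$, so $\Sigma=3A_2$. This has no automorphism of order $5$ or $8$, so the pair is $f_1,f_2$. But $f_1$ forces the three components to be permuted cyclically, and $f_2$ is not a polynomial in $x^3$.

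For the pair $f_3,f_4$, the system $\Sigma$ has automorphisms of orders $5$ and $8$, so $\Sigma=D_5$. Its stabiliser is $W(D_5)$, which has no element with polynomial $f_4$.

In type $E_7$, take
$$f_1=\Phi_1\Phi_9,\quad f_2=\Phi_2\Phi_{18},\quad f_3=\Phi_1\Phi_7,\quad f_4=\Phi_2\Phi_6\Phi_{10}.$$
If the pair includes $f_1$ or $f_2$, then $\Sigma$ has an automorphism of order $9$, so it is $E_6$ or $3A_2$. Comparing eigenvalues on the line $\Sigma^\perp$, we see that the pair is $f_1,f_3$ or $f_2,f_4$. But neither system has an automorphism of order $7$ or $15$.

For the pair $f_3,f_4$, the system $\Sigma$ has rank $7$ and an automorphism of order $7$, so it is $A_7$ or $7A_1$. In the first case $w,w'\in W(A_7)$, which has no element with polynomial $f_4$. In the second case both permute the components cyclically, and $f_4\neq x^7\pm1$.
\end{proof}

\begin{lemma}\label{five}
If $G$ is $E_6(q)$, ${}^2E_6(q)$ or $E_7(q)$, then $\gamma(G)\leq5$.
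\end{lemma}
\begin{proof}
We apply Lemma~\ref{datum} to $g\in G$, with datum $(\Psi,\sigma)$.

\emph{Type $E_6$.} Let $\theta$ be a root. The first three subgroups are $P_\theta$, the subgroup $H_1$ of type $3A_2$ with its components permuted cyclically, and the subgroup $H_2$ of type $D_4$ twisted by triality. If $\epsilon=1$, we add $P_{\omega_1}$ and the subgroup of type $A_5+A_1$. If $\epsilon=-1$, we add $P_{\omega_1+\omega_6}$ and the subgroup of type $D_5$.

Suppose that $\Psi=\emptyset$. Of the $25$ classes of $W$, sixteen meet $W(D_5)$, and so fix a conjugate of $\omega_1$. The seven classes
$$2A_2,\quad 2A_2+A_1,\quad 3A_2,\quad A_5,\quad A_5+A_1,\quad E_6,\quad E_6(a_2)$$
induce triality on a subsystem $D_4$. The class $E_6(a_1)$ permutes the components of a subsystem $3A_2$ cyclically. The remaining class $A_4+A_1$ meets $W(A_5+A_1)$, and its negative fixes a root. In each case $g$ is covered.

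Suppose that $\Psi\neq\emptyset$. It has at most four components. For a $\sigma$-orbit of $k$ components, the sum $\lambda$ of their highest roots is fixed by $\sigma$. If $k=1$, then $\lambda$ is a root, and if $k=4$, then $\lambda$ is twice a root. If $k=2$, then $\lambda$ is conjugate to $\omega_1+\omega_6$, and $P_{\omega_1+\omega_6}\leq P_{\omega_1}$. So we may assume that $\Psi$ is $3A_2$ or $3A_1$, with its components permuted cyclically.

In the first case $g$ is conjugate into $H_1$. In the second, $\Psi$ lies in a unique subsystem $4A_1$, which spans a $\sigma$-stable subsystem $D_4$. The stabiliser of $4A_1$ in $W(D_4)$ induces the Klein four-group on its components, while $\sigma$ induces a $3$-cycle. So $\sigma$ induces triality, and $g$ is conjugate into $H_2$.

\emph{Type $E_7$.} Let $\Lambda^*$ be the weight lattice, scaled so that roots have norm $(\beta,\beta)=2$. For $\lambda\in\Lambda^*\setminus2\Lambda^*$, the roots having even inner product with $\lambda$ form a subsystem $\Sigma_\lambda$, of type $D_6+A_1$, $E_6$ or $A_7$. These types give one, two and two classes of $F$-stable subgroups, respectively. We take these five classes, with the untwisted subgroup of type $E_6$ enlarged to $P_{\omega_7}$. It suffices to find a $\sigma$-stable $\Sigma_\lambda$ containing $\Psi$, or a $\sigma$-fixed conjugate of $\omega_7$. If $\Psi=R$, then $\sigma=1$, so assume that $\Psi\neq R$.

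If $\Psi$ has even rank, then $\Psi^\perp$ has odd dimension. So it contains a primitive vector $\lambda\in\Lambda^*$ with $\sigma\lambda=\pm\lambda$, and $\Sigma_\lambda$ will do.

If $\Psi$ has odd rank, then some $\sigma$-orbit consists of an odd number $k$ of components of type $A_{2m-1}$ or $D_5$. In each $A_{2m-1}$ take the simple roots in positions $1,3,\dots,2m-1$; in $D_5$ take the two simple roots at the fork. We obtain $j\leq7$ mutually orthogonal roots. Their sum $\lambda$ is fixed by $\sigma$ and has even inner product with every root of $\Psi$. So we are done unless $\lambda/2\in\Lambda^*$.

The vector $\lambda/2$ has norm $j/2$, and the non-zero norms in $\Lambda^*$ up to $7/2$ are $3/2$, $2$ and $7/2$. If $j=3$, then $\lambda/2$ is conjugate to $\omega_7$. If $j=4$, then $\Psi=A_7$, since $k$ is odd, and $\Psi$ is itself one of the subsystems above. If $j=7$, then $\Psi=7A_1$, which does not occur in the extended Dynkin diagram.
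\end{proof}

\begin{proposition}\label{exc}
If $G$ is $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$, then $\gamma(G)=\gamma_w(G)$.
\end{proposition}
\begin{proof}
For the first three families, a weak basic set of size at most $4$ consists of components of maximal rank, by Lemma~\ref{four}. It is therefore a basic set, by Lemma~\ref{stable}. If there is no such set, then $\gamma(G)\leq5\leq\gamma_w(G)$.

Let $G=E_8(q)$, so that $\Aut(G)=G\langle\varphi\rangle$. Suppose that $M$ is algebraic but not of maximal rank. By \cite{LS2,CST}, the group $\bM$ has one of the types
$$A_1,\quad B_2,\quad A_1A_2.2,\quad G_2F_4,\quad A_1G_2G_2.2,\quad A_1\times\Sym(5),\quad F_4.$$
Each type gives at most one $\bG$-class, except that there are up to three classes of type $A_1$, distinguished by their weights on the Lie algebra. So the $\bG$-class of $\bM$ is $\varphi$-invariant. The component group is trivial, $C_2$ or $\Sym(5)$, and has only inner automorphisms. By the Lang--Steinberg theorem, $\varphi$ fixes each $G$-class of $F$-stable conjugates of $\bM$. Together with Lemma~\ref{stable}, this shows that all algebraic components are stable.

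Any other component carries only elements $g$ with $T_g=1$. For such an element, $\Psi$ has rank $8$, and so is one of
$$E_8,\ D_8,\ A_8,\ E_7+A_1,\ E_6+A_2,\ D_5+A_3,\ A_7+A_1,\ 2A_4,\ A_5+A_2+A_1.$$
In each case $\sigma$ fixes a sum of two orthogonal roots. If $\Psi$ is reducible, take the highest roots of two components. If $\Psi$ is irreducible, take its highest root $\theta$ and the highest root of the largest component of $\Psi\cap\theta^\perp$. All such sums are conjugate under $W$. By Lemma~\ref{datum}, a single parabolic subgroup can replace the component.
\end{proof}

\section{Proof of the main results}\label{proofs}

We first dispose of the families with small covering number.

\begin{lemma}\label{small}
Let $G$ be $\PSL_2(q)$, $G_2(q)$, $F_4(q)$, $\Sp_{2n}(q)$ with $q$ even, or $\Omega_{2n+1}(q)$ with $q$ odd, and suppose that $G$ is simple. Then $\gamma(G)\leq3$, and $\gamma(G)=\gamma_w(G)$ unless $G=G_2(3)$.
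\end{lemma}
\begin{proof}
For $\PSL_2(q)$ and $\Sp_{2n}(2^a)$ we have $\gamma(G)=2$; see \cite{BSW,Dy}. Each element of $\Omega_{2n+1}(q)$ fixes a $1$-space, and there are three orbits of $1$-spaces.

Let $G$ be $G_2(q)$ or $F_4(q)$, and let $g$ have datum $(\Psi,\sigma)$. Two short roots are either non-orthogonal or have a root as their sum. So the short roots of $\Psi$, if there are any, lie in one component. Its highest short root $\beta$ is fixed by $\sigma$, and $g$ is conjugate into $P_\beta$.

Otherwise $\Psi$ consists of long roots. In $G_2(q)$, the element $g$ then lies in a subgroup of type $A_2$ or ${}^2A_2$. In $F_4(q)$, it lies in a subgroup of type ${}^3D_4$ or $B_4$, according as $\sigma$ permutes the three subsystems $B_4$ cyclically or fixes one of them.

Hence $\gamma(G)\leq3$. Since $\gamma_w(G)\geq2$, the two numbers can differ only for the groups in \eqref{six}, by \cite[Corollary~1.6]{BSW}.
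\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Part (i) was proved in Section~\ref{large}. For part (ii), Propositions~\ref{linear}, \ref{unitary}, \ref{minus}, \ref{symplectic} and~\ref{exc} and Lemma~\ref{small} cover all the families except ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)$. (Recall that $\PSp_4(q)\cong\Omega_5(q)$.) The maximal subgroups of these four families are listed in \cite{Su,K3,K2,Ma}. For large $q$, non-conjugate maximal subgroups are non-isomorphic, so all of them are stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $m$. We must show that only finitely many simple groups $G$, other than the groups $\POm_n^+(q)$, have $\gamma_w(G)=m\neq\gamma(G)$. We may ignore the sporadic groups and the groups in Lemma~\ref{small}.

For $n>6$ we have $\gamma_w(\Alt(n))\geq\gamma(\Alt(n))/2$, and this tends to infinity by \cite[Theorem~1.1]{BPS}. So only finitely many alternating groups occur. By Theorem~\ref{explicit}(i), the remaining groups have rank bounded in terms of $m$. By Theorem~\ref{explicit}(ii), $q$ is then bounded as well.
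\end{proof}

\begin{proof}[Proof of Theorem~\ref{plus}]
Take the roots to be $\pm e_i\pm e_j$, with $1\leq i<j\leq4$, and describe elements of $W$ by their signed cycle types. Let $N^\pm$ be the stabiliser of a plane of type $\pm$. Let $K$ be the stabiliser of an orthogonal decomposition into two $4$-spaces of minus type.

We first show that $\{P_1,N^-,K\}$ is a weak basic set. Let $g$ have datum $(\Psi,\sigma)$. If $\sigma$ fixes a minuscule weight, then $g$ lies in an $\Aut(G)$-conjugate of $P_1$, by triality. Otherwise $\sigma$ has one of the types
$$[1^-,1^-,1^-,1^-],\qquad[3^-,1^-],\qquad[2^-,2^-],\qquad[2^+,1^-,1^-].$$
In the first three cases $\sigma$ fixes no non-zero vector. As it fixes the sum of the roots in $\Psi^+$, we get $\Psi=\emptyset$, and $g$ is conjugate into $N^-$ or $K$.

In the last case we may take $-\sigma$ to be the reflection in $\theta=e_1+e_2$. The sums over the $\sigma$-orbits of simple roots of $\Psi$ are linearly independent multiples of $\theta$, so there is at most one orbit. Thus $\Psi$ is empty, or $\{\pm\theta\}$, or a subsystem $A_2$ containing $\theta$. It therefore involves at most one of $e_3,e_4$, and $g$ is conjugate into $N^-$. Hence $\gamma_w(G)\leq3$, with equality by \cite[Corollary~1.6]{BSW}.

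Now suppose that $\delta$ is a basic set of size $3$. By the description of kinds (R) and (D), a torus of type $[2^-,1^-,1^+]$ can be carried only by a member of
$$\mathcal C=\{P_1,N^+,N^-,K\}.$$
The images of these subgroups under the two non-trivial powers of triality are stabilisers of totally singular $4$-spaces and subgroups of types $\GL_4(q).2$, $\GU_4(q).2$ and $\mathrm O_4^+(q^2).2$. The three resulting sets of $G$-classes are disjoint \cite{K1}. So $\delta$ has exactly one component from each set.

One of the components carries a torus of type $[3^-,1^-]$. This is the Coxeter class, which is invariant under triality, so we may assume that this component lies in $\mathcal C$. It is then $N^-$.

Write $V=U\perp U'$, with $U$ and $U'$ both $4$-spaces of minus type. Let $g$ act on $U$ irreducibly with order $(q^2+1)/2$, and on $U'$ as a unipotent element with Jordan blocks of sizes $3$ and $1$. Then $g$ has odd order, so it gives an element of $G$. It stabilises no non-degenerate plane and no totally singular $4$-space.

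If $g$ lay in a component of one of the other three types, its unipotent part would lie in $\GL_4(q)$, $\GU_4(q)$ or $\mathrm O_4^+(q^2)$. Each Jordan block size would then occur an even number of times on $V$, which is false. So $g$ is not covered, and $\gamma(G)>3$.
\end{proof}

\end{document}
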